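\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\tilde}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Curved Tetrahedra from Three Lines and a Sphere:\\[4pt]
\large a Short Proof of the Curved Minkowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haggard, Han, and Riello showed that four non-degenerate rotations with trivial product are the face holonomies of a unique spherical or hyperbolic tetrahedron, possibly two-sheeted. We give a short proof of this theorem. The first three rotations move the axis of the fourth through a cycle of three points, and these are the points where three concurrent lines leave the unit ball. Parallel transport in a tetrahedron produces the same figure. Comparing the two figures gives existence, uniqueness, and a closed formula for the vertices, with one argument for all the geometries.
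\end{abstract}

\section{Introduction}\label{sec_intro}

Hermann Minkowski's theorem of 1897 recovers a convex Euclidean polyhedron from the area vectors of its faces, which must add up to zero \cite{Minkowski}. In a curved space these vectors sit at different points and cannot be added. In 2015, Hal Haggard, Muxin Han, and Aldo Riello found a substitute for tetrahedra \cite{HHR}. They replaced each area vector by the Levi-Civita holonomy around the face, and the vanishing sum by the closure equation
\begin{equation}\label{eq_closure}
O_4O_3O_2O_1=1,\qquad O_\ell\in\SO .
\end{equation}
Their main theorem says that a non-degenerate solution determines a unique tetrahedron of constant curvature, including the sign of that curvature. It has since become a basic tool in spinfoam models with a cosmological constant \cite{HHKR,Han} and in the quantization of the curved tetrahedron \cite{HHP}.

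The proof in \cite{HHR} factors a $4\times4$ Gram matrix to obtain the face normals. It then inverts the factor and uses a lemma on principal minors to place the vertices. To see that the resulting tetrahedron has the prescribed holonomies, it recovers their axes and angles one at a time by intersecting cones, passing along the way to a second closure equation. The closest later work known to us is by Hongguang Liu and Qiaoyin Pan \cite{LP}, who prove an analogue in de Sitter and anti-de Sitter space. They too factor the Gram matrix, by Sylvester's law of inertia, and they identify the holonomies through the uniqueness of a parameter in the stabilizer of each normal. Christoph Charles and Etera Livine have studied other closure relations for hyperbolic tetrahedra \cite{CL}.

Our proof rests on one observation. Transport the normal of the fourth face to the opposite vertex along each of the three edges ending there. The three resulting unit vectors are the points where three concurrent lines leave the unit ball, and each of the other three face holonomies carries one of these points to the next. The closure equation produces this same figure directly. So we can write down the vertices and check all the holonomies together, with no factorization, no signature or minor computation, and no equation for a rotation angle.

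Several ingredients come from \cite{HHR}: the two-sheeted tetrahedra, the rule fixing the signs of the axes, and the vectors called $p_i$ and $m$ below. There $m$ serves to test the sign of the curvature. The idea of pinning down a rotation with known axis by its effect on another normal also underlies the last step of the proofs in \cite{HHR,LP}. What we add is the description by exit points in Lemma~\ref{lemma_exit} and the vertex formula \eqref{eq_vertices}. No result of these papers is assumed.

Section~\ref{sec_setting} fixes the geometric definitions, and Section~\ref{sec_lines} extracts the three lines from the closure equation. The theorem is stated and proved in Section~\ref{sec_theorem}. We close with a summary and an outlook. Throughout, $(i,j,k)$ is any cyclic permutation of $(1,2,3)$, while $a,b,c,\ell$ range over $\{1,2,3,4\}$.

\section{General setting: both curvatures and both sheets}\label{sec_setting}

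This section restates the definitions of \cite{HHR} in a form that covers all cases at once.

\paragraph{Tetrahedra.}
For $\kappa=\pm1$, equip $\R^4=\R U\oplus\R^3$ with the form $\langle sU+u,\,s'U+u'\rangle=\kappa ss'+u\cdot u'$, and put
\[
M_\kappa=\{x\in\R^4:\langle x,x\rangle=\kappa\}.
\]
This is the unit three-sphere for $\kappa=1$ and the two-sheeted hyperboloid for $\kappa=-1$. The tangent space $x^\perp$ is Euclidean, and an orthonormal frame $(u,v,w)$ in it is \emph{positive} if $\det(x,u,v,w)>0$.

A (generalized, convex) \emph{tetrahedron} $T$ is the intersection of $M_\kappa$ with the convex cone spanned by four linearly independent points $V_1,\dots,V_4\in M_\kappa$. Its edges and faces are cut out by the cones on two and three vertices, and face $\ell$ is the one opposite $V_\ell$. A hyperbolic tetrahedron or face is \emph{two-sheeted} if it has vertices on both sheets. The outward normal $N_\ell$ is defined by
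\begin{equation}\label{eq_normals}
\langle N_\ell,N_\ell\rangle=1,\qquad \langle N_\ell,V_a\rangle=0\quad(a\ne\ell),\qquad \langle N_\ell,V_\ell\rangle<0 .
\end{equation}
The normals form a basis and in turn determine the vertices. We call $T$ \emph{positive} if $\det(V_1,V_2,V_3,V_4)>0$.

\paragraph{Parallel transport.}
Follow the edge from $V_a$ to $V_b$ by normalizing $(1-s)V_a+sV_b$. Its unit velocity at $V_a$ is a positive multiple of $V_b$ modulo $V_a$. Its unit velocity at $V_b$ is a positive multiple of $-V_a$ modulo $V_b$. The transport $o_{ba}:V_a^\perp\to V_b^\perp$ is the isometry that sends the first velocity to the second and fixes every vector orthogonal to both $V_a$ and $V_b$. On the sphere, or within one sheet, this is Levi-Civita transport. For an edge that passes through infinity to the other sheet, it is the prescription of \cite[Section~5]{HHR}.

Thus $o_{ab}=o_{ba}^{-1}$, and $o_{ba}$ \emph{fixes the normals of both faces containing the edge}. It also preserves orientation, because $\det(V_a,V_b,v,w)=\det(V_b,-V_a,v,w)$.

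\paragraph{Simple paths.}
The holonomies of $T$ along the simple paths with special edge $(24)$ are
\begin{equation}\label{eq_paths}
\tilde O_i=o_{4k}\,o_{kj}\,o_{j4},\qquad \tilde O_4=o_{42}\,(o_{23}\,o_{31}\,o_{12})\,o_{24}.
\end{equation}
A positive frame at $V_4$ makes them elements of $\SO$, and the product $\tilde O_4\tilde O_3\tilde O_2\tilde O_1$ cancels to $1$. Each $\tilde O_\ell$ fixes the outward normal $\tilde n_\ell$ as seen from $V_4$, where
\[
\tilde n_i=N_i,\qquad \tilde n_4=o_{42}N_4 .
\]
The loop $a\to b\to c\to a$ that \eqref{eq_paths} uses for face $\ell$ has $(a,b,c,\ell)$ an odd permutation, and $N_\ell$ is a negative multiple of $V_\ell$ modulo the other vertices. So $T$ is positive exactly when $\det(V_a,V_b,V_c,N_\ell)>0$, that is, when the loops run counterclockwise as seen from outside.

\paragraph{Areas.}
Let $T$ be positive, and let $\Sigma$ be the sum of the interior angles of a face. The velocity of the boundary loop is parallel along each edge, turns counterclockwise through a total of $3\pi-\Sigma$ at the corners, and returns to its initial value. Hence the holonomy rotates about the outward normal by $\Sigma-\pi$ modulo $2\pi$.

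By the Gauss--Bonnet formula, a spherical or one-sheeted face has area $A=\kappa(\Sigma-\pi)\in(0,2\pi)$. A two-sheeted face is assigned the \emph{holonomy area} $A=3\pi-\Sigma$ \cite{HHR}, which lies in the same interval. Indeed, replacing its lone vertex by the antipode gives an ordinary triangle with angles $\alpha+\beta+\gamma<\pi$. The face then has angles $\pi-\alpha$, $\pi-\beta$, $\gamma$, so $A=\pi+\alpha+\beta-\gamma$. In every case, with $(n\cdot J)v=n\times v$,
\begin{equation}\label{eq_area}
\tilde O_\ell=\exp(\kappa A_\ell\,\tilde n_\ell\cdot J),\qquad 0<A_\ell<2\pi .
\end{equation}
In particular $\tilde O_\ell\ne1$.

\section{Inside or outside? Three lines and a sphere}\label{sec_lines}

Now start from a solution of \eqref{eq_closure} with every $O_\ell\neq1$, and pick a unit vector $n_\ell$ on the axis of each $O_\ell$. Put
\[
p_2=n_4,\qquad p_3=O_1p_2,\qquad p_1=O_2p_3 .
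\]
By closure $O_3p_1=O_4^{-1}n_4=p_2$, so the three points form a cycle:
\begin{equation}\label{eq_cycle}
O_in_i=n_i,\qquad O_ip_j=p_k .
\end{equation}
In particular $n_i\cdot p_j=n_i\cdot p_k$. In this notation, the triple products and the symmetric Gram matrix of \cite{HHR} are
\begin{gather*}
\chi_4=\det(n_1,n_2,n_3),\qquad \chi_i=(n_k\times n_j)\cdot p_i,\\
G_{\ell\ell}=1,\qquad G_{ij}=n_i\cdot n_j,\qquad G_{i4}=n_i\cdot p_j=n_i\cdot p_k .
\end{gather*}

Suppose that no $\chi_\ell$ vanishes. A change of signs $n_\ell\mapsto\epsilon_\ell n_\ell$ multiplies $\chi_\ell$ by $\epsilon\epsilon_\ell$, where $\epsilon=\epsilon_1\epsilon_2\epsilon_3\epsilon_4$. The map $(\epsilon_\ell)\mapsto(\epsilon\epsilon_\ell)$ is its own inverse, so \emph{exactly one choice of signs makes all $\chi_\ell$ positive}. We make this choice, and call the solution \emph{non-degenerate} if moreover $\det G\ne0$.

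Since $n_1,n_2,n_3$ form a basis, we can define unit vectors $t_i$ and a point $m\in\R^3$ by
\begin{gather}
t_i\cdot n_j=t_i\cdot n_k=0,\qquad t_i\cdot n_i<0,\label{eq_t}\\
m\cdot n_i=G_{i4}.\label{eq_m}
\end{gather}
When $\chi_4>0$, the vector $n_k\times n_j$ is a positive multiple of $t_i$. The sign rule is therefore equivalent to
\begin{equation}\label{eq_signs}
\det(n_1,n_2,n_3)>0,\qquad p_i\cdot t_i>0 .
\end{equation}

By \eqref{eq_m}, $p_i-m$ is orthogonal to $n_j$ and $n_k$. So $p_i$ lies on the line $m+\R t_i$, and it has the same component orthogonal to $t_i$ as $m$ does. This gives
\begin{equation}\label{eq_pythagoras}
(p_i\cdot t_i)^2=1-|m|^2+(m\cdot t_i)^2 .
\end{equation}
A directed line $m+\R t$ contains at most one unit vector $p$ with $p\cdot t>0$, namely the point where it leaves the unit ball. We call this its \emph{exit point}. We have shown that
\begin{equation}\label{eq_exit}
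p_i\ \text{is the exit point of}\ m+\R t_i .
\end{equation}

Finally, the matrix of dot products of $n_1,n_2,n_3,m$ is singular, and $G$ is obtained from it by adding $1-|m|^2$ to the last diagonal entry. Hence
\begin{equation}\label{eq_det}
\det G=\chi_4^2\,(1-|m|^2).
\end{equation}
The tetrahedron will be spherical if the three lines meet inside the unit sphere, and hyperbolic if they meet outside it.

\section{The reconstruction theorem}\label{sec_theorem}

\begin{theorem}[Haggard--Han--Riello]\label{thm}
Let $O_1,\dots,O_4\in\SO$ be a non-degenerate solution of $O_4O_3O_2O_1=1$. There is a positive tetrahedron $T$, spherical or hyperbolic and possibly two-sheeted, whose holonomies along the simple paths are the $O_\ell$ in a positive frame at $V_4$. It is unique up to orientation-preserving isometry. Moreover:
\begin{itemize}
\item[\textnormal{(1)}] $O_\ell=\exp(\kappa A_\ell\,n_\ell\cdot J)$, where $A_\ell\in(0,2\pi)$ is the area, or holonomy area, of face $\ell$;
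\item[\textnormal{(2)}] the $n_\ell$ are the outward normals transported to $V_4$, and $G_{ab}=\langle N_a,N_b\rangle$;
\item[\textnormal{(3)}] the curvature is $\kappa=\sgn\det G$;
\item[\textnormal{(4)}] a hyperbolic $T$ is two-sheeted if and only if the cofactors of $G$ do not all have the same sign.
\end{itemize}
Conversely, the holonomies of every positive tetrahedron form a non-degenerate solution.
\end{theorem}

This is Theorem~1 of \cite{HHR}, together with the four properties listed after it and a converse. The other choice of special edge allowed there, $(13)$, is the same statement applied to $(O_4,O_1,O_2,O_3)$, with the labels shifted cyclically.

The non-degeneracy condition deserves a comment. In \cite{HHR} it is written simply as $\det G\ne0$, but $G$ is defined there only after the axes have been oriented by the strict inequalities $\chi_\ell>0$. The conditions $O_\ell\ne1$ and $\chi_\ell\neq0$ are thus part of that hypothesis; Liu and Pan make their analogues explicit \cite{LP}. They cannot be dropped, since by the converse no tetrahedron violates them.\footnote{Nor does $\chi_\ell\ne0$ follow from the non-vanishing of $\det G$ computed with arbitrary signs. Let $O_i=\exp(-\frac\pi2 e_i\cdot J)$, with $e_i$ the standard basis, and $O_4=(O_3O_2O_1)^{-1}\neq1$. Taking $n_i=e_i$ and $p_i=(e_j+e_k)/\sqrt2$ gives $\det G=-\frac12$, but $\chi_1=\chi_2=\chi_3=0$.}

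The proof needs one lemma, which finds the figure of Section~\ref{sec_lines} in an actual tetrahedron. Given $T$ and a positive frame at $V_4$, an orientation-preserving linear isometry brings them to \emph{standard position}, in which $V_4=U$ and the frame is the standard basis of $\R^3$. Then $N_i=\tilde n_i\in\R^3$, and we write
\[
N_4=\tilde m-\kappa\tilde hU,\qquad \tilde m\in\R^3,\qquad \tilde h=-\langle N_4,U\rangle>0 .
\]
Let $\tilde t_i$ be the initial velocity of the edge from $V_4$ to $V_i$. It is the direction of the $\R^3$-component of $V_i$, so the $\tilde t_i$ and $\tilde n_i$ satisfy \eqref{eq_t}. It follows that $\det(\tilde t_1,\tilde t_2,\tilde t_3)$ has the opposite sign to $\det(\tilde n_1,\tilde n_2,\tilde n_3)$. It also has the opposite sign to $\det(V_1,V_2,V_3,U)$, so
\begin{equation}\label{eq_orientation}
T\ \text{is positive}\iff\det(\tilde n_1,\tilde n_2,\tilde n_3)>0 .
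\end{equation}

\begin{lemma}\label{lemma_exit}
Let $T$ be in standard position, and put $\tilde p_i=o_{4i}N_4$. Then $\tilde p_i$ is the exit point of $\tilde m+\R\tilde t_i$, and $\tilde O_i\,\tilde p_j=\tilde p_k$.
\end{lemma}

\begin{proof}
The isometry $o_{4i}$ fixes $\tilde n_j$ and $\tilde n_k$. Hence $\tilde p_i\cdot\tilde n_j=\langle N_4,\tilde n_j\rangle=\tilde m\cdot\tilde n_j$, and likewise for $k$. So $\tilde p_i$ is a unit vector on $\tilde m+\R\tilde t_i$. Next, $o_{i4}\tilde t_i$ is the velocity of the edge on arrival at $V_i$, which is a positive multiple of $-V_4$ modulo $V_i$. Therefore $\tilde p_i\cdot\tilde t_i=\langle N_4,o_{i4}\tilde t_i\rangle>0$ by \eqref{eq_normals}. Finally, the edge $(jk)$ lies in face $4$, so
\[
\tilde O_i\,\tilde p_j=o_{4k}\,o_{kj}\,N_4=o_{4k}\,N_4=\tilde p_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Part one: existence.}
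By \eqref{eq_det} we can write $1-|m|^2=\kappa h^2$ with $\kappa=\sgn\det G$ and $h>0$. Define
\begin{equation}\label{eq_vertices}
\boxed{\;V_4=U,\qquad V_i=\frac{h\,t_i+(m\cdot t_i)\,U}{p_i\cdot t_i}\;}
\end{equation}
These points are linearly independent because the $t_i$ are. They lie on $M_\kappa$ because \eqref{eq_pythagoras} says that $h^2+\kappa(m\cdot t_i)^2=\kappa(p_i\cdot t_i)^2$. Substitution in \eqref{eq_normals}, using \eqref{eq_t} and \eqref{eq_signs}, shows that the outward normals are
\begin{equation}\label{eq_N}
N_i=n_i,\qquad N_4=m-\kappa hU .
\end{equation}
We thus have a tetrahedron in standard position with $\tilde n_i=n_i$, $\tilde t_i=t_i$ and $\tilde m=m$. It is positive by \eqref{eq_orientation}.

By Lemma~\ref{lemma_exit} and \eqref{eq_exit}, $\tilde p_i$ and $p_i$ are exit points of the same directed line, so they coincide. By the lemma and \eqref{eq_cycle}, the rotations $\tilde O_i$ and $O_i$ then agree on $n_i$ and on $p_j$. These two vectors are independent, since $t_j$ is orthogonal to the first and not to the second. Hence $\tilde O_i=O_i$ for $i=1,2,3$, and closure gives $\tilde O_4=O_4$.

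Property (3) holds by construction, (2) follows from \eqref{eq_N} and $\tilde n_4=\tilde p_2=n_4$, and (1) is then \eqref{eq_area}. For (4), note that $G^{-1}$ is the Gram matrix of the basis dual to the $N_\ell$, which consists of negative multiples of the $V_\ell$. When $\det G<0$, the $(a,b)$ cofactor of $G$ therefore has the sign of $-\langle V_a,V_b\rangle$. This is positive if $V_a$ and $V_b$ lie on the same sheet, as they do for $a=b$, and negative otherwise.

\medskip\noindent
\textbf{Part two: uniqueness and the converse.}
Take any positive tetrahedron in standard position, of either curvature $\kappa$, and apply Section~\ref{sec_lines} to its holonomies. They are non-trivial by \eqref{eq_area}, and the $\tilde n_\ell$ are unit vectors on their axes. By Lemma~\ref{lemma_exit}, the cycle starting from $\tilde n_4=\tilde p_2$ consists of the $\tilde p_i$. The lemma and \eqref{eq_orientation} also give \eqref{eq_signs} for this choice of axes. So no triple product vanishes, and the $\tilde n_\ell$ are exactly the vectors $n_\ell$ selected by the sign rule.

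Since $\tilde p_j\in\tilde m+\R\tilde t_j$, we have $\tilde m\cdot n_i=\tilde p_j\cdot n_i=G_{i4}$, that is, $\tilde m=m$. The normalization of $N_4$ now reads $\kappa\tilde h^2=1-|m|^2$. By \eqref{eq_det} this shows that $\det G\ne0$, which proves the converse. It also determines $\kappa$ and $\tilde h$. The normals are therefore those of \eqref{eq_N}, and the tetrahedron is the one given by \eqref{eq_vertices}.
\end{proof}

\section{Summary and outlook}

A non-degenerate solution of the closure equation and a curved tetrahedron are described by the same figure: three directed lines through a point $m$, each crossing the unit sphere. The directions of the lines are those of the edges at $V_4$, and their exit points are the three transports of the fourth normal. The curvature is positive or negative according to whether $m$ lies inside or outside the sphere.

The figure also gives metric information. By \eqref{eq_vertices}, the ratio $(m\cdot t_i)/(p_i\cdot t_i)$ is the cosine of the length of the edge $(4i)$ on the sphere, and its hyperbolic cosine for an edge within one sheet. In the hyperbolic case, $V_i$ and $V_4$ lie on different sheets exactly when $m\cdot t_i<0$.

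The argument uses a special feature of the tetrahedron, namely that all faces but one meet at the base vertex. It does not settle the extension to general curved polyhedra conjectured in \cite{HHR}. A nearer question is whether the same figure, with the unit sphere replaced by a quadric in Minkowski space, shortens the Lorentzian reconstruction of \cite{LP}.

\end{document}
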